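\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\VE}{VE}

\begin{document}

\centerline{\bf Integrated characteristic classes of Lie algebroid morphisms}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}
The modular class and the higher intrinsic classes of a Lie algebroid are known to be preserved by pull-back along a transverse map. We lift all these classes to the cohomology of the Weinstein groupoid and prove that transverse pull-backs preserve the lifts. Neither regularity nor integrability is assumed, and the same holds for any Lie groupoid in place of the Weinstein groupoid. The lifted classes are strictly finer than the original ones. As consequences, generalized morphisms with $1$-connected fibers have all the higher classes, and the intrinsic classes of the Lie algebroid of a proper groupoid vanish.

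\section*{Introduction}

Evens, Lu and Weinstein \cite{ELW} attached to each Lie algebroid $A$ its modular class, $\Mod A\in H^1(A)$. It is the first of the intrinsic classes
$$u_q(A)\in H^{2q-1}(A),\qquad q=1,3,5,\dots,$$
constructed by Fernandes \cite{F} and Crainic \cite{C} (see also \cite{CF2}).

Kosmann-Schwarzbach, Laurent-Gengoux and Weinstein defined the modular class $\Mod A-\Phi^*\Mod B$ of a morphism $\Phi:A\to B$, and proved that it is zero when $\Phi$ is a pull-back morphism over a transverse map \cite[Theorem 3.10]{KLW}. They extended the definition to generalized morphisms with $1$-connected fibers, obtained the vanishing for Morita equivalences \cite[Theorem 5.4]{KLW}, and asked what happens to the higher classes. Vaisman \cite{V} defined higher classes for base-preserving morphisms. Frejlich \cite{Fr} then proved that
\begin{equation}\label{known}
u_q(A)=\Phi^*u_q(B)
\end{equation}
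for every $q$ and every pull-back morphism over a transverse map.

This identity says less for $q>1$ than for $q=1$. A Morita equivalence with $1$-connected fibers identifies the $1$-cohomologies, whereas the theorems that identify the cohomologies in degree $j$ require homologically $j$-connected fibers \cite{C} \cite{Gi} \cite{Mei}. We shall see that, in spite of \eqref{known}, the vanishing of $u_3$ is not a Morita invariant. The remedy is to work in groupoid cohomology. Classes in groupoid cohomology were constructed by Crainic \cite{C} for representations on vector bundles, which covers the regular case, and in degree $1$ by Evens, Lu and Weinstein \cite{ELW} and Mehta \cite{Me}. We know of no earlier construction of the higher classes when the rank of the anchor varies.

In this paper we construct, for every Lie algebroid $A$, \emph{integrated classes} $U_q(A)\in H^{2q-1}(\G(A))$ in the cohomology of its Weinstein groupoid. The van Est map sends $U_q(A)$ to $u_q(A)$. Our main result (Theorem \ref{main}) is that
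\begin{equation}\label{new}
U_q(A)=\Phi^*U_q(B)\quad\text{in } H^{2q-1}(\G(A))
\end{equation}
for every pull-back morphism over a transverse map. We prove the same for arbitrary Lie groupoids integrating $A$ and $B$. Identity \eqref{known}, and with it Theorem 3.10 of \cite{KLW}, is the image of \eqref{new} under the van Est map.

In Section \ref{s1}, we consider connections on two-term complexes that are flat only on the pointwise cohomology, and we show that their characteristic forms are invariant up to a canonical exact form (Proposition \ref{transgression}).

Section \ref{s2} contains the central construction. We glue such complexes by a rule that commutes with pull-backs (Lemma \ref{gluing}), and obtain classes over any simplicial Lie algebroid (Theorem \ref{simplicial}). No coherent system of homotopies is needed, and this is why the method applies to non-integrable Lie algebroids.

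In Section \ref{s3}, we define the integrated classes, compute their van Est images (Theorem \ref{vanest}) and prove \eqref{new}. We deduce that all intrinsic classes vanish for the Lie algebroid of a proper groupoid (Corollary \ref{proper}).

In Section \ref{s4}, we extend Theorem 5.4 of \cite{KLW} to all degrees, still assuming only that the fibers are $1$-connected (Theorem \ref{generalized}). We also show that $U_q$ is the only Morita invariant lift of $u_q$, and that it is zero exactly when $u_q$ is zero on the whole Morita equivalence class (Theorem \ref{unique}). This last result is proved for Hausdorff Lie groupoids only.

Section \ref{s5} gives examples. One of them is a pull-back morphism over a non-transverse map which satisfies \eqref{known} for all $q$ but does not satisfy \eqref{new}.

\bigskip

\noindent{\it Conventions.}
Manifolds are Hausdorff and second countable, except that the space of arrows of a Lie groupoid may be non-Hausdorff. The integer $q$ is positive and odd. We write $\Omega^\bullet(A)=\Gamma(\wedge^\bullet A^*)$, and we denote pull-backs of vector bundles and of connections by $\phi^!$ and $\Phi^!$.

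A map $\phi:M\to N$ is \emph{transverse} to a Lie algebroid $B\to N$ if the images of $T\phi$ and of the anchor $\rho_B$ span $TN$ at each point $\phi(m)$. The pull-back Lie algebroid $\phi^{!!}B=B\times_{TN}TM$ is then defined. We call a morphism $(\Phi,\phi):A\to B$ a \emph{transverse pull-back} if $\phi$ is transverse and $(\Phi,\rho_A):A\to\phi^{!!}B$ is an isomorphism.

\section{Weak representations of Lie algebroids}\label{s1}

\subsection{Weak representations and equivalences}

Let $A\to M$ be a Lie algebroid. By a \emph{complex} $E$ we mean a vector bundle map $\partial:E^0\to E^1$ over $M$. Its cohomology at $m$ is
$$H(E_m)=\ker\partial_m\oplus\coker\partial_m,$$
whose dimension may vary with $m$. For a vector bundle $K$, we denote by $[K]$ the acyclic complex $\mathrm{id}:K\to K$. A metric or a connection on $K$ is used in both degrees of $[K]$.

A smooth chain map is \emph{negligible} if it induces zero on cohomology at every point. We write $f\equiv f'$ if $f-f'$ is negligible, and we call a form negligible if all its values are. The composition of any chain map with a negligible one is negligible. The supertrace $\str f=\tr f^0-\tr f^1$ of a chain endomorphism can be computed on cohomology, so it vanishes when $f$ is negligible.

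An $A$-connection on $E$ is a pair of $A$-connections, on $E^0$ and $E^1$, intertwined by $\partial$. Parallel transport along an $A$-path $a(t)$ is then an isomorphism of complexes. Let $f:E\to F$ be a chain map between complexes with $A$-connections. When the fibers along the path are identified by parallel transport, $f$ becomes a curve of chain maps between two fixed complexes, with derivative $\nabla_{a(t)}f$. Since each element of $A$ is the initial value of an $A$-path, we obtain the following.

\begin{lemma}\label{parallel}
The form $\nabla f$ is negligible if and only if the maps induced by $f$ on cohomology commute with parallel transport along all $A$-paths. In particular, $\nabla f$ is negligible if $f$ is.
\end{lemma}

\begin{definition}
A \emph{weak representation} of $A$ is a complex with an $A$-connection whose curvature is negligible. An \emph{equivalence} of weak representations is a chain map $f$ which induces an isomorphism on cohomology at every point, and for which $\nabla f$ is negligible.
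\end{definition}

This flatness condition is that of the basic connections of \cite{F} and of the $K$-flat connections of \cite{V}. Weak representations and equivalences pull back under Lie algebroid morphisms.

We shall use two consequences of Lemma \ref{parallel}. First, whether a chain map is an equivalence depends only on its effect on cohomology. Local equivalences which agree up to negligible maps can therefore be glued by a partition of unity. Second, adding a negligible $1$-form $\omega$ to the connection of a weak representation gives a weak representation, because the curvature changes by $d_\nabla\omega+\omega\wedge\omega$.

The next lemma is a version of Schanuel's lemma.

\begin{lemma}\label{stable}
Let $f:E\to F$ be a chain map inducing an isomorphism on cohomology at every point. Euclidean metrics on $E$ and $F$ determine an isomorphism of complexes
$$J_f:E\oplus[F^0]\to F\oplus[E^0]$$
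which induces the same maps on cohomology as $f$. The construction commutes with pull-backs.
\end{lemma}

\begin{proof}
By hypothesis, the sequence
$$0\to E^0\xrightarrow{(\partial,-f^0)}E^1\oplus F^0\xrightarrow{f^1+\partial}F^1\to0$$
is exact. Orthogonal projection gives a left inverse of the first map, which we write as $(y,z)\mapsto hy-kz$. Thus $h\partial+kf^0=\mathrm{id}$. Set
\begin{align*}
J_f^0(x,z)&=\bigl(f^0x+z,\ x-k(f^0x+z)\bigr),\\
J_f^1(y,z)&=\bigl(f^1y+\partial z,\ hy-kz\bigr).
\end{align*}
The first map is visibly invertible, and the second is the isomorphism given by the splitting. The identity $h\partial+kf^0=\mathrm{id}$ shows that $J_f$ is a chain map. Its component from $E$ to $F$ is $f$, and the other summands are acyclic.
\end{proof}

If $f$ is an equivalence, then so is $J_f$, for any connections on $[F^0]$ and $[E^0]$. After the two complexes are identified by $J_f$, their connections differ by a negligible $1$-form.

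\subsection{Characteristic forms}

We recall the Chern--Simons construction of \cite{F} \cite{CF2}. Let $E$ be a weak representation with metrics $g$, and let $\nabla^g$ be the dual connection transported to $E$ by $g$. Denote by $R_\tau$ the curvature of $(1-\tau)\nabla^g+\tau\nabla$, and set
\begin{equation}\label{form}
w_q(E)=\frac q2\int_0^1\str\bigl((\nabla-\nabla^g)\wedge R_\tau^{\,q-1}\bigr)\,d\tau\ \in\ \Omega^{2q-1}(A).
\end{equation}
The transgression formula gives $2\,d_Aw_q(E)=\str R_1^q-\str R_0^q$. This is zero, because $R_1$ is negligible and $R_0$ is minus its transpose. The form $w_q$ is additive under orthogonal direct sums, vanishes on $[K]$, and commutes with pull-backs.

\begin{proposition}\label{transgression}
To each equivalence $f:E\to F$ of weak representations with metrics one can assign a form $w_q(f)\in\Omega^{2q-2}(A)$, compatibly with pull-backs, so that
$$d_Aw_q(f)=w_q(F)-w_q(E).$$
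\end{proposition}

\begin{proof}
Give $[E^0]$ and $[F^0]$ the connections and metrics of $E^0$ and $F^0$. The complex $E\oplus[F^0]$ then has its own connection and metrics, and those obtained from $F\oplus[E^0]$ through $J_f$. Their characteristic forms are $w_q(E)$ and $w_q(F)$.

Fix a smooth function $\R\to[0,1]$ equal to $0$ at $0$ and to $1$ at $1$, and use it to interpolate linearly between these data. Since the two connections differ by a negligible form, we obtain a weak representation of $A\times T\R$ with metrics. Its characteristic form is closed. By Stokes' formula, the integral of this form over $[0,1]$ is the required $w_q(f)$.
\end{proof}

In particular, the class $u_q(E)\in H^{2q-1}(A)$ of $w_q(E)$ does not depend on the metrics, and equivalent weak representations have the same class.

\subsection{The adjoint complex}

Let $\ad A$ be the complex $\rho_A:A\to TM$. Its cohomology at $m$ consists of the isotropy Lie algebra and the normal space to the orbit. A linear connection $D$ on $A$ defines the basic connection
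$$\nabla_ab=[a,b]+D_{\rho_Ab}\,a,\qquad \nabla_av=[\rho_Aa,v]+\rho_A(D_va).$$
Its curvature is null-homotopic \cite{F} \cite{AC1}, and a change of $D$ changes it by a null-homotopic $1$-form. Hence $\ad A$ is a weak representation, well-defined up to equivalence. The classes $u_q(A)=u_q(\ad A)$ are the intrinsic classes of $A$, up to non-zero normalizing constants. With the normalization \eqref{form}, $u_1(A)=\Mod A$.

A morphism $(\Phi,\phi):A\to B$ defines a chain map
$$\ad\Phi=(\Phi,T\phi):\ad A\to\Phi^!\ad B.$$
The following is an infinitesimal counterpart of the Morita invariance of the tangent complex of a Lie groupoid (see \cite{HO}).

\begin{proposition}\label{adjoint}
For every morphism $\Phi$, the form $\nabla(\ad\Phi)$ is negligible. The map $\ad\Phi$ is an equivalence if and only if $\Phi$ is a transverse pull-back.
\end{proposition}

\begin{proof}
The first statement is local and does not depend on the linear connections. We take those for which local frames $(a_i)$ of $A$ and $(b_\alpha)$ of $B$ are parallel. Summing over repeated indices, write $\Phi a_i=\Phi_i^\alpha b_\alpha$, and set $X_i=\rho_Aa_i$ and $h_i(v)=v(\Phi_i^\alpha)b_\alpha$ for $v\in TM$. Since $\Phi$ is a morphism,
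$$\Phi[a_i,a_j]=\Phi_i^\alpha\Phi_j^\beta[b_\alpha,b_\beta]+X_i(\Phi_j^\beta)b_\beta-X_j(\Phi_i^\alpha)b_\alpha.$$
The first two terms on the right add up to $\nabla_{a_i}(\Phi a_j)$. Therefore $\nabla_{a_i}\Phi=h_i\circ\rho_A$.

In coordinates on the base of $B$, write $\rho_Bb_\alpha=\rho_\alpha^\mu\partial_\mu$. Then
$$(\nabla_{a_i}T\phi)(v)=\bigl(v(X_i\phi^\mu)-\Phi_i^\alpha\,v(\rho_\alpha^\mu\circ\phi)\bigr)\partial_\mu.$$
Since $X_i\phi^\mu=\Phi_i^\alpha\,(\rho_\alpha^\mu\circ\phi)$, this equals $\rho_Bh_i(v)$. Thus $h_i$ is a null-homotopy of $\nabla_{a_i}(\ad\Phi)$.

Finally, $\ad\Phi$ induces isomorphisms on cohomology exactly when its mapping cone $0\to A\to TM\oplus\phi^!B\to\phi^!TN\to0$ is exact. This is the definition of a transverse pull-back.
\end{proof}

\section{Classes over simplicial Lie algebroids}\label{s2}

\subsection{Gluing weak representations}

A weak representation is \emph{framed} if it is equipped with metrics and with a trivialization of $E^0$. Every weak representation can be framed after adding $[K]$, where $K$ is a complement of $E^0$ in a trivial bundle.

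Fix integers $n$ and $r$, and let $\Delta^n$ be the standard simplex. A \emph{gluing datum} on a Lie algebroid $A\to M$ consists of
\begin{itemize}
\item a smooth map $t=(t_0,\dots,t_n):M\to\Delta^n$, which defines an open cover by the sets $W_k=\{t_k>0\}$,
\item framed weak representations $E_k$ of $A|_{W_k}$, with $E_k^0$ of rank $r$,
\item equivalences $f_{kl}:E_k\to E_l$ over $W_k\cap W_l$, for $k<l$, such that $f_{kl}f_{jk}\equiv f_{jl}$ on triple intersections.
\end{itemize}
Gluing data pull back under Lie algebroid morphisms.

\begin{lemma}\label{gluing}
There is a rule, commuting with pull-backs, which assigns to each gluing datum a framed weak representation $D$ of $A$ and equivalences
$$\iota_k:E_k\to D|_{W_k},\qquad \pi_k:D|_{W_k}\to E_k,$$
such that $\pi_k\iota_k=\mathrm{id}$ and $\pi_l\iota_k\equiv f_{kl}$ for $k<l$.
\end{lemma}

\begin{proof}
All the open covers below are pulled back by $t$ from covers of open subsets of $\Delta^n$. We choose the subordinate partitions of unity on these subsets of $\Delta^n$, once and for all, and pull them back.

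We construct by induction a solution $D_l$ over $M_l=W_0\cup\dots\cup W_l$, starting with $D_0=E_0$. Suppose that $D_{l-1}$ has been constructed, with $D_{l-1}^0$ trivialized of rank $r'$. Let $(\chi_k)_{k<l}$ be the partition of unity on $M_{l-1}$ subordinate to $(W_k)_{k<l}$. The maps $f_{kl}\pi_k$ agree up to negligible maps, so
$$f=\sum_{k<l}\chi_k\,f_{kl}\pi_k:D_{l-1}\to E_l$$
is an equivalence over $M_{l-1}\cap W_l$. Using $J_f$, glue the complex $D_{l-1}\oplus[\R^r]$ over $M_{l-1}$ to the complex $E_l\oplus[\R^{r'}]$ over $W_l$. Call the result $C$.

Give the trivial bundles their standard connections and metrics. Let $\nabla'$ and $\nabla''$ be the resulting connections on the two pieces of $C$. Their difference on the overlap is negligible. Take functions $\alpha,\beta$ on $M_l$, supported in $M_{l-1}$ and $W_l$, with $\alpha^2+\beta^2=1$. The connection $\alpha^2\nabla'+\beta^2\nabla''$ differs from each of $\nabla',\nabla''$ by a negligible form, so it makes $C$ a weak representation. We combine the metrics in the same way.

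It remains to frame $C$. The trivializations of $C^0$ over the two pieces, multiplied by $\alpha$ and by $\beta$, embed $C^0$ in the trivial bundle of rank $2(r+r')$. Let $K$ be the orthogonal complement, with the induced metric and the projected connection, and set $D_l=C\oplus[K]$. The maps $\iota_l,\pi_l$ are the inclusion of and the projection onto the summand $E_l$. For $k<l$, we compose the previous $\iota_k,\pi_k$ with the inclusion of and the projection onto $D_{l-1}$. These maps are equivalences, and $\pi_l\iota_k\equiv f_{kl}$ because $J_f$ and $f$ agree on cohomology.

Each step is determined by the datum and commutes with pull-backs, and the ranks $r'$ depend only on $r$ and $l$. We set $D=D_n$.
\end{proof}

\subsection{Construction of the classes}

In a simplicial Lie algebroid $A_\bullet$, we allow each $A_p$ to be an arbitrary disjoint union of Lie algebroids. Its cohomology $H^\bullet(A_\bullet)$ is that of the total complex of $\Omega^\bullet(A_\bullet)$. A simplicial manifold $X_\bullet$ is the special case of zero Lie algebroids, and $H^\bullet(X_\bullet)$ is then the cohomology of $C^\infty(X_\bullet)$.

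For an object $E$ over $A_0$, we write $E_{(i)}$ for its pull-back by the $i$-th vertex map $A_p\to A_0$. For an object $\lambda$ over $A_1$ and $i<j$, we write $\lambda_{ij}$ for its pull-back by the corresponding edge map.

\begin{definition}
A \emph{weak representation} of $A_\bullet$ is a weak representation $E$ of $A_0$, with $E^0$ a direct summand of a trivial bundle of finite rank, together with an equivalence $\lambda:E_{(0)}\to E_{(1)}$ over $A_1$ such that $\lambda_{12}\lambda_{01}\equiv\lambda_{02}$ over $A_2$. An \emph{equivalence} from $(E,\lambda)$ to $(E',\lambda')$ is an equivalence $\theta:E\to E'$ such that $\lambda'\theta_{(0)}\equiv\theta_{(1)}\lambda$.
\end{definition}

The condition on $E^0$ holds whenever this bundle is pulled back from a single manifold, as it will be in all our applications.

\begin{theorem}\label{simplicial}
Each weak representation $(E,\lambda)$ of a simplicial Lie algebroid $A_\bullet$ has a class $U_q(E,\lambda)\in H^{2q-1}(A_\bullet)$ with the following properties.

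\noindent(i) Equivalent weak representations have the same class.

\noindent(ii) The class commutes with pull-backs by simplicial morphisms.

\noindent(iii) Its restriction to $H^{2q-1}(A_0)$ is $u_q(E)$.
\end{theorem}

\begin{proof}
Add an acyclic complex to $E$, extend $\lambda$ by zero, and choose a framing. Set $n=2q$ and fix numbers
$$0<\epsilon_0<\dots<\epsilon_n<\frac1{n+1}.$$
For $0\le p\le n$, let $\mathbb A^p=\{s\in\R^{p+1}\mid\sum s_i=1\}$ be the affine space spanned by $\Delta^p$. We define a gluing datum on $A_p\times T\mathbb A^p$.

Consider the functions
$$\tilde t_k(s)=\prod_{i=0}^p\Bigl(1-\frac{s_i}{\epsilon_k}\Bigr)^2,\qquad 0\le k\le n.$$
At least one coordinate $s_i$ exceeds $\epsilon_n$, and the remaining $p$ coordinates cannot take all the $n+1$ values $\epsilon_k$. So the $\tilde t_k$ have no common zero, and we set $t_k=\tilde t_k/\sum_l\tilde t_l$.

On $W_k=\{t_k>0\}$, no coordinate equals $\epsilon_k$. Hence
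$$v_k(s)=\min\{i\mid s_i>\epsilon_k\}$$
is locally constant on $W_k$. Moreover, $v_k\le v_l$ on $W_k\cap W_l$ for $k<l$. We set
$$E_k=E_{(v_k)},\qquad f_{kl}=\lambda_{v_kv_l},$$
where $\lambda_{ii}$ means the identity. The relation satisfied by $\lambda$ over $A_2$ shows that this is a gluing datum. Let $D^{(p)}$ be the weak representation given by Lemma \ref{gluing}, and let $\omega_p=w_q(D^{(p)})$.

A coordinate $s_i=0$ contributes the factor $1$ to $\tilde t_k$ and is never selected by $v_k$. Therefore the restriction of the $p$-th datum to the face $s_i=0$ is the pull-back of the $(p-1)$-st datum by the $i$-th face map $A_p\to A_{p-1}$. Since both the gluing and $w_q$ commute with pull-backs, the closed forms $\omega_p$ satisfy the same compatibility. They thus constitute a simplicial form in the sense of Dupont \cite{Du}, defined for $p\le 2q$. By Stokes' formula, the integrals
$$\int_{\Delta^p}\omega_p\ \in\ \Omega^{2q-1-p}(A_p),\qquad 0\le p\le 2q-1,$$
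taken with the usual signs, are the components of a cocycle of the total complex. We define $U_q(E,\lambda)$ to be its class.

Let $\theta$ be an equivalence between two framed weak representations of $A_\bullet$. We use primes for the objects attached to the second. Let $(\chi_k)$ be a partition of unity subordinate to $(W_k)$, pulled back from a fixed one on $\Delta^n$. The local equivalences $\iota_k'\theta_{(v_k)}\pi_k$ agree up to negligible maps, so
$$\theta^{(p)}=\sum_k\chi_k\,\iota_k'\,\theta_{(v_k)}\,\pi_k:D^{(p)}\to D'^{(p)}$$
is an equivalence. These equivalences are compatible with faces, and so are the forms $w_q(\theta^{(p)})$ of Proposition \ref{transgression}. Their integrals over the simplices constitute a cochain whose coboundary is the difference of the two cocycles. This proves that the class does not depend on the acyclic summand or on the framing, and it proves (i).

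Property (ii) holds at the level of cocycles if the framing is pulled back. For $p=0$, we have $W_0$ equal to the whole base, so $D^{(0)}$ is equivalent to $E$. This gives (iii).
\end{proof}

\section{Integrated classes and pull-back morphisms}\label{s3}

\subsection{Weak representations of groupoids}

We consider diffeological groupoids $\G$ over manifolds. For these, a notion of smooth map from a manifold to the set of arrows is given, and the structure maps are smooth. Lie groupoids are examples.

The other example we need is the Weinstein groupoid $\G(A)$ of a Lie algebroid $A$, which consists of the $A$-paths modulo $A$-homotopy \cite{CF1}. A map into $\G(A)$ is smooth if it lifts locally to a smooth family of $A$-paths (see \cite{Vi}). Lie algebroid morphisms induce smooth morphisms of Weinstein groupoids. When $A$ is integrable, $\G(A)$ is its Lie groupoid with $1$-connected source fibers. For any Lie groupoid $G$ with Lie algebroid $A$, there is a canonical morphism $\G(A)\to G$.

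The nerve $N\G$ is a simplicial sheaf on the site of manifolds. The \emph{cohomology} of $\G$ is its cohomology with coefficients in the sheaf of smooth functions,
$$H^\bullet(\G)=\mathrm{Ext}^\bullet(\mathbb Z N\G,C^\infty).$$
We recall some standard facts (see \cite{J}).
\begin{itemize}
\item Every simplicial sheaf has a \emph{resolution}, that is, a local trivial fibration from a simplicial manifold. Local trivial fibrations are stable under composition and base change, and they induce isomorphisms in cohomology.
\item The sheaf $C^\infty$ has no higher cohomology on a manifold, so the cohomology of a simplicial manifold is computed by $C^\infty(X_\bullet)$. In particular, for a Hausdorff Lie groupoid $G$, $H^\bullet(G)$ is the usual differentiable cohomology.
\item A \emph{Morita map} induces an isomorphism in cohomology. By this we mean a morphism which is fully faithful and locally essentially surjective on smooth families of objects.
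\end{itemize}

\begin{definition}
A \emph{weak representation} of $\G$ is a complex $E$ over its base, with a linear action $\lambda_g:H(E_{s(g)})\to H(E_{t(g)})$ of the arrows, such that, along any smooth map from a manifold to $\G$, the action is locally induced by smooth chain maps. An \emph{equivalence} is a smooth chain map which induces equivariant isomorphisms on cohomology.
\end{definition}

The local chain maps can be glued by a partition of unity. Hence any map $Y_\bullet\to N\G$ from a simplicial manifold pulls $E$ back to a weak representation of $Y_\bullet$, well-defined up to equivalence.

\begin{proposition}\label{groupoid}
For each weak representation $E$ of $\G$, there is a unique class $U_q(E)\in H^{2q-1}(\G)$ whose pull-back to every simplicial manifold over $N\G$ is the class of Theorem \ref{simplicial}. It is invariant under equivalences and commutes with pull-backs by smooth groupoid morphisms.
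\end{proposition}

\begin{proof}
Choose a resolution $X_\bullet\to N\G$. Since $H^\bullet(\G)\cong H^\bullet(X_\bullet)$, the class is determined by its value on $X_\bullet$, and we define it in this way. Given $Y_\bullet\to N\G$, choose a resolution $Z_\bullet$ of $Y_\bullet\times_{N\G}X_\bullet$. By Theorem \ref{simplicial}(ii), the class on $Y_\bullet$ and the pull-back of $U_q(E)$ have the same image in $H^\bullet(Z_\bullet)$. They are equal because $H^\bullet(Y_\bullet)\to H^\bullet(Z_\bullet)$ is an isomorphism. The remaining statements follow from uniqueness and Theorem \ref{simplicial}.
\end{proof}

\subsection{Definition of the integrated classes}

\begin{lemma}\label{integrate}
Parallel transport makes each weak representation of $A$ a weak representation of $\G(A)$. This construction preserves equivalences and commutes with pull-backs.
\end{lemma}

\begin{proof}
Parallel transport along a smooth family of $A$-paths is a smooth chain map, and it respects concatenation. An $A$-homotopy is a morphism $T[0,1]^2\to A$. The pull-back of $E$ by such a morphism has a parallel differential, which therefore has constant rank. Its cohomology is a vector bundle over the square, and this bundle is flat because the curvature of $E$ is negligible. So homotopic paths act in the same way on cohomology. Equivalences are equivariant by Lemma \ref{parallel}, and the compatibility with pull-backs is clear.
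\end{proof}

A Lie groupoid $G$ with Lie algebroid $A$ acts on the isotropy Lie algebras and on the normal spaces to the orbits. Any local splitting of the differential of the source map gives smooth chain maps of $\ad A$ inducing this action \cite{ELW} \cite{AC2}. So $\ad A$ is a weak representation of $G$. On each orbit, this action integrates the adjoint and Bott connections, which are the connections induced on cohomology by a basic connection. Its pull-back to $\G(A)$ is therefore the weak representation of Lemma \ref{integrate}.

\begin{definition}
The \emph{integrated classes} $U_q(A)\in H^{2q-1}(\G(A))$ of a Lie algebroid $A$ are the classes of the weak representation $\ad A$. The classes $U_q(G)\in H^{2q-1}(G)$ of a Lie groupoid are defined in the same way. The integrated classes of a morphism $\Phi:A\to B$ are
$$U_q(\Phi)=U_q(A)-\Phi^*U_q(B)\ \in\ H^{2q-1}(\G(A)).$$
\end{definition}

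By the preceding discussion, $U_q(G)$ pulls back to $U_q(A)$ under $\G(A)\to G$. We also write $u_q(\Phi)=u_q(A)-\Phi^*u_q(B)$, so that $u_1(\Phi)$ is the modular class of $\Phi$.

\subsection{The van Est map}

We use the description of the van Est map by a double complex \cite{C} \cite{LM}. Every Lie algebroid $A\to M$ is integrated by a Hausdorff local Lie groupoid $L$, which comes with a smooth morphism to $\G(A)$ \cite{CF1}. Let $L_\bullet$ be its nerve, made of the strings all of whose partial products are defined.

Regard $Z_p=L_{p+1}$ as the space of tuples $(h_0,\dots,h_p)$ of arrows $h_i:x\to x_i$ with a common source. The $i$-th face map omits $h_i$. Let $\kappa:Z_p\to L_p$ be the submersion which keeps only the arrows $h_ih_{i-1}^{-1}$, and set $\F_p=\ker T\kappa$.

The fiber of $\kappa$ through $(h_0,\dots,h_p)$ is locally parametrized by the tuples $(h_0k^{-1},\dots,h_pk^{-1})$, with $k$ in the source fiber at $x$. The Maurer--Cartan form of this source fiber gives a morphism $\mu:\F_p\to A$, which covers the map $x$ and is an isomorphism on each fiber. We thus have simplicial morphisms
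$$L_\bullet\xleftarrow{\ \kappa\ }\F_\bullet\xrightarrow{\ \mu\ }A,$$
where $A$ is regarded as a constant simplicial Lie algebroid.

For each $j$, the map $(h_0,\dots,h_p)\mapsto(1_x,h_0,\dots,h_p)$ provides a contracting homotopy of the complex
$$0\to\Omega^j(A)\to\Omega^j(\F_0)\to\Omega^j(\F_1)\to\cdots.$$
Hence $\mu^*$ is an isomorphism in total cohomology. The van Est map is the composition
$$\VE:H^\bullet(\G(A))\to H^\bullet(L_\bullet)\xrightarrow{\ (\mu^*)^{-1}\kappa^*\ }H^\bullet(A).$$
It is independent of $L$ and natural in $A$, since Lie algebroid morphisms integrate to germs of morphisms of local groupoids. For a Hausdorff Lie groupoid $G$, its composition with $H^\bullet(G)\to H^\bullet(\G(A))$ is the classical van Est map.

\begin{theorem}\label{vanest}
For every weak representation $E$ of a Lie algebroid $A$,
$$\VE\,U_q(E)=u_q(E).$$
In particular, $\VE\,U_q(A)=u_q(A)$, and $\VE\,U_q(\Phi)=u_q(\Phi)$ for every morphism $\Phi$.
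\end{theorem}

\begin{proof}
We compare two weak representations of $\F_\bullet$. The first is $\mu^!E$. Its fiber at a point $h:x\to x_0$ of $Z_0$ is $E_x$, and its structure map over $Z_1$ is the identity. By Theorem \ref{simplicial}(ii) and (iii), its class is $\mu^*u_q(E)$.

The second is $\kappa^!E$. Its fiber at $h$ is $E_{x_0}$, its $\F_0$-connection is the trivial one along the fibers of $\kappa$, and its structure map at $(h_0,h_1)$ induces $\lambda_{h_1h_0^{-1}}$. Its class is the image of $U_q(E)$ under $\kappa^*$.

Choose a smooth chain map $\theta_h:E_x\to E_{x_0}$ over $Z_0$ which induces $\lambda_h$. If $h(\tau)$ is a path in a fiber of $\kappa$, the $A$-path $\mu(\dot h)$ represents the arrow $h(1)^{-1}h(0)$ of $\G(A)$. Parallel transport along it acts on cohomology by $\lambda_{h(1)}^{-1}\lambda_{h(0)}$. So $\theta$ commutes with parallel transport on cohomology, and it is an equivalence over $\F_0$ by Lemma \ref{parallel}. Since $\lambda_{h_1h_0^{-1}}\lambda_{h_0}=\lambda_{h_1}$, it is an equivalence of weak representations of $\F_\bullet$. The two classes are therefore equal.
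\end{proof}

\subsection{The vanishing theorem for transverse maps}

We now come to the main result of the paper.

\begin{theorem}\label{main}
Let $(\Phi,\phi)$ be a transverse pull-back from $A\to M$ to $B\to N$.

\noindent(i) For every $q$, $U_q(\Phi)=0$ in $H^{2q-1}(\G(A))$.

\noindent(ii) If $\Phi$ is the derivative of a morphism of Lie groupoids $\Theta:G'\to G$, then $U_q(G')=\Theta^*U_q(G)$ in $H^{2q-1}(G')$.

\noindent(iii) Let $G$ be a Lie groupoid integrating $B$, and let $\phi^{!!}G=M\times_NG\times_NM$. If $\phi$ meets every orbit of $G$, then $H^\bullet(G)\to H^\bullet(\phi^{!!}G)$ is an isomorphism which sends $U_q(G)$ to $U_q(\phi^{!!}G)$. In particular, one of these classes vanishes if and only if the other does.
\end{theorem}

\begin{proof}
By Proposition \ref{adjoint}, $\ad\Phi$ is an equivalence from $\ad A$ to $\Phi^!\ad B$. By Lemma \ref{integrate}, it is also an equivalence of weak representations of $\G(A)$. Proposition \ref{groupoid} now gives (i).

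The derivative of a Lie groupoid morphism is equivariant on isotropy Lie algebras and on normal spaces. In the situation of (ii), $\ad\Phi$ is thus an equivalence of weak representations of $G'$, and Proposition \ref{groupoid} applies again.

For (iii), transversality implies that $\phi^{!!}G$ is a Lie groupoid with Lie algebroid $\phi^{!!}B$, and that the target map $M\times_NG\to N$ is a submersion. This submersion is surjective when $\phi$ meets every orbit. The projection $\phi^{!!}G\to G$ is then a Morita map, and we conclude by (ii).
\end{proof}

Applying the van Est map to (i) gives $u_q(\Phi)=0$, which is the theorem of \cite{Fr} and, for $q=1$, Theorem 3.10 of \cite{KLW}. The integrated classes also give vanishing results in which transversality plays no role.

\begin{corollary}\label{proper}
Let $A$ be the Lie algebroid of a proper Lie groupoid $G$. Then $U_q(A)=0$ and $u_q(A)=0$ for all $q$. If moreover the source fibers of $G$ are $1$-connected, then $U_q(\Phi)=0$ and $u_q(\Phi)=0$ for every Lie algebroid morphism $\Phi$ with source $A$.
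\end{corollary}

\begin{proof}
The differentiable cohomology of a proper groupoid vanishes in positive degrees \cite{C}. The class $U_q(A)$ is the pull-back of $U_q(G)$, and in the second case $\G(A)=G$. The statements about $u_q$ follow from Theorem \ref{vanest}.
\end{proof}

For instance, all the intrinsic classes of a Poisson manifold which is integrated by a proper symplectic groupoid vanish, whether or not the Poisson structure is regular.

\section{Generalized morphisms and Morita equivalence}\label{s4}

\subsection{Classes of generalized morphisms}

Following \cite{Gi} and \cite{KLW}, a \emph{generalized morphism} $\cP$ from $A\to M$ to $B\to N$ consists of a surjective submersion $\pi:P\to M$ and a morphism $\Psi:\pi^{!!}A\to B$. It is a \emph{Morita equivalence} if $\Psi$ is a pull-back morphism over a surjective submersion. We assume that the fibers of $\pi$ are $1$-connected, and we denote the projection $\pi^{!!}A\to A$ by $\Pi$.

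The following lemma is well known for integrable Lie algebroids. We give a proof which covers the general case.

\begin{lemma}\label{morita}
The natural morphism $\G(\pi^{!!}A)\to P\times_M\G(A)\times_MP$ is an isomorphism of diffeological groupoids. Hence $\Pi^*:H^\bullet(\G(A))\to H^\bullet(\G(\pi^{!!}A))$ is an isomorphism in all degrees.
\end{lemma}

\begin{proof}
Write $C=\pi^{!!}A$. A morphism from a tangent bundle to $C$ is a morphism to $A$ together with a lift to $P$ of its base map. We use the fact that the boundary of any square $T[0,1]^2\to C$ is an identity arrow of $\G(C)$.

For $p,p'$ in the same fiber of $\pi$, any path from $p$ to $p'$ in that fiber defines an arrow $\tau(p',p)$ of $\G(C)$. It does not depend on the path, because the fiber is $1$-connected. It depends smoothly on $(p',p)$, because such a path extends to a family of paths in the nearby fibers.

Let $a$ be an $A$-path, and let $p,p'$ lie over its endpoints. Cut $a$ into pieces which lift to $C$. Multiply the lifted pieces, inserting arrows $\tau$ at the breaks and at the two ends, to obtain an arrow from $p$ to $p'$.

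This arrow does not depend on the lifts. Indeed, at any time, two lifts of a piece can be joined by a path in the fiber, and this path extends to nearby times. After further subdivision, the two lifts are opposite sides of a square whose other two sides represent arrows $\tau$. The arrow depends only on the class of $a$, since an $A$-homotopy can be cut into squares which lift by local sections of $\pi$.

We have constructed an inverse of the natural morphism. It is smooth, since one subdivision and one choice of local sections serve for all nearby members of a smooth family. Finally, $\pi$ has local sections, so $\G(C)\to\G(A)$ is a Morita map.
\end{proof}

\begin{definition}
For a generalized morphism $\cP$ with $1$-connected fibers, we set
$$\cP^*=(\Pi^*)^{-1}\Psi^*:H^\bullet(\G(B))\to H^\bullet(\G(A)).$$
The classes of $\cP$ are
$$U_q(\cP)=U_q(A)-\cP^*U_q(B),\qquad u_q(\cP)=\VE\,U_q(\cP)\in H^{2q-1}(A).$$
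\end{definition}

\begin{theorem}\label{generalized}
Let $\cP:A\to B$ and $\cP':B\to C$ be generalized morphisms with $1$-connected fibers. The following statements hold for every $q$.

\noindent(i) We have $\Pi^*U_q(\cP)=U_q(\Psi)$ and $\Pi^*u_q(\cP)=u_q(\Psi)$. In particular, $u_q(\Psi)$ comes from a canonical class on $A$, and $u_1(\cP)$ is the modular class of $\cP$ defined in \cite{KLW}.

\noindent(ii) Isomorphic generalized morphisms have the same classes, and
$$U_q(\cP'\circ\cP)=U_q(\cP)+\cP^*U_q(\cP').$$

\noindent(iii) The classes of a Morita equivalence vanish. If both its submersions have $1$-connected fibers, then $\cP^*$ is an isomorphism which sends $U_q(B)$ to $U_q(A)$.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, $\Pi^*U_q(A)=U_q(\pi^{!!}A)$. This gives the first formula in (i), and Theorem \ref{vanest} gives the second. The modular class of $\cP$ is by definition the unique class which pulls back to $u_1(\Psi)$.

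Isomorphic generalized morphisms clearly induce the same map $\cP^*$. The composition $\cP'\circ\cP$ is defined on $P''=P\times_NP'$, and its fibers are again $1$-connected \cite{Gi}. The pull-back of $A$ to $P''$ has morphisms $\Lambda$ to $\pi^{!!}A$ and $\Xi$ to $\pi'^{!!}B$ such that $\Psi\Lambda=\Pi'\Xi$, and the two morphisms defining $\cP'\circ\cP$ are $\Pi\Lambda$ and $\Psi'\Xi$ \cite[Section 5]{KLW}. The map $\Lambda^*$ is invertible by Lemma \ref{morita}. Therefore
$$(\cP'\circ\cP)^*=(\Pi^*)^{-1}(\Lambda^*)^{-1}\Xi^*\Psi'^*=(\Pi^*)^{-1}\Psi^*(\Pi'^*)^{-1}\Psi'^*=\cP^*\cP'^*,$$
which implies (ii).

Part (iii) follows from (i), Theorem \ref{main} and Lemma \ref{morita}.
\end{proof}

\subsection{Uniqueness of the integrated classes}

We need a version with manifolds of Milnor's join construction \cite{Mi}.

\begin{lemma}\label{join}
For each $k$, every Hausdorff Lie groupoid $G$ is Morita equivalent to a Hausdorff Lie groupoid with $k$-connected source fibers.
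\end{lemma}

\begin{proof}
Let $M$ be the base of $G$. Consider principal $G$-bundles $Q\to X$ whose moment map $Q\to M$ is a surjective submersion. The groupoid $G$ itself is one. The gauge groupoid $(Q\times_MQ)/G$ over $X$ is Hausdorff and Morita equivalent to $G$, and its source fibers are the fibers $Q_m$ of the moment map. A join of $k+2$ non-empty spaces is $k$-connected. So it suffices, given two such bundles $Q\to X$ and $Q'\to X'$, to construct a third whose fibers have the homotopy type of the joins $Q_m*Q'_m$.

After replacing $X$ and $X'$ by tubular neighborhoods, we may assume that they are open in $\R^a$ and $\R^{a'}$. The manifold $Z=(Q\times_MQ')/G$ has submersions to $X$ and $X'$, and both $Q$ and $Q'$ pull back to $Q\times_MQ'$ over $Z$. Use these submersions and an embedding of $Z$ in $\R^d$ to embed $Z$ in $\R^a\times\R^{a'}\times\R^d$. Let $\nu$ be the normal bundle.

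Because $Z\to X$ is a submersion, there is a tubular neighborhood embedding $e:\nu\to X\times\R^{a'+d}$ which commutes with the projections to $X$. There is likewise one, $e':\nu\to X'\times\R^{a+d}$, which commutes with the projections to $X'$. Consider the open sets
\begin{align*}
Y&=\{(w,\tau)\in(X\times\R^{a'+d})\times(-\infty,1)\mid \tau<0\text{ or }w\in e(\nu)\},\\
Y'&=\{(w,\tau)\in(X'\times\R^{a+d})\times(0,\infty)\mid \tau>1\text{ or }w\in e'(\nu)\}.
\end{align*}
In each, the part where $0<\tau<1$ is $\nu\times(0,1)$, and we glue them along this part. The result is Hausdorff, since points which are not in a common piece are separated by $\tau$. The pull-backs of $Q$ to $Y$ and of $Q'$ to $Y'$ glue to a principal bundle $Q''$ whose moment map is a surjective submersion.

The projections $Y\to X$ and $Y'\to X'$ are fiberwise homotopy equivalences, as one sees by first moving $\tau$ outside $[0,1]$. Hence $Q''_m$ is the union of two open sets, homotopy equivalent to $Q_m$ and to $Q'_m$. Their intersection is homotopy equivalent to $Q_m\times Q'_m$, and the inclusions correspond to the two projections. So $Q''_m$ has the homotopy type of the join.
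\end{proof}

\begin{theorem}\label{unique}
(i) The classes $U_q(G)$ are the only classes on Hausdorff Lie groupoids which are preserved by isomorphisms and by pull-backs along surjective submersions, and whose van Est images are the classes $u_q$.

\noindent(ii) For a Hausdorff Lie groupoid $G$, $U_q(G)=0$ if and only if $u_q(A')=0$ for the Lie algebroid $A'$ of every Hausdorff Lie groupoid Morita equivalent to $G$.
\end{theorem}

\begin{proof}
Morita equivalent groupoids have isomorphic pull-backs by surjective submersions. A family of classes as in (i) is therefore preserved by the isomorphisms $H^\bullet(G)\cong H^\bullet(G')$ which Morita equivalences induce. The family $U_q$ has these properties by Theorems \ref{vanest} and \ref{main}.

By Lemma \ref{join}, we can choose $G'$ with $(2q-1)$-connected source fibers. Crainic's van Est theorem \cite{C} states that the van Est map is an isomorphism in degrees at most $k$ when the source fibers are homologically $k$-connected. So the class of $G'$, and hence that of $G$, is determined by $u_q(A')$, and it vanishes if $u_q(A')$ does. Conversely, if $U_q(G)=0$, then $u_q(A')=\VE\,U_q(G')=0$ for every $G'$ Morita equivalent to $G$.
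\end{proof}

\section{Examples}\label{s5}

Let $\Gamma$ be a torsion-free cocompact lattice in $SL_3(\R)$. The space
$$Y=\Gamma\backslash SL_3(\R)/SO_3$$
is a closed orientable $5$-manifold with fundamental group $\Gamma$. Let $V\to Y$ be the flat bundle given by the standard representation, and let $E$ be the complex $0\to V$. Since $V$ has a parallel volume form, $u_1(E)=0$.

For the tautological metric on $V$, the form $w_3(E)$ is a non-zero multiple of $\tr(\nabla-\nabla^g)^5$. This is the invariant form which represents the Borel class of degree $5$ \cite{Bo}, and it is a volume form on $Y$. Hence $u_3(E)\ne0$ in $H^5(Y)$, and so $U_3(E)\ne0$ by Theorem \ref{vanest}.

Let $B_Y$ be the tangent bundle of the horizontal foliation on the total space of $V$. The complex $\ad B_Y$ is equivalent to the pull-back of $E$ by the projection $B_Y\to TY$. Let $M$ be the complement of a point in $Y$, and let $B_M$ be the restriction of $B_Y$ to $V|_M$. We have $\pi_1(M)=\Gamma$ and $H^j(M)=0$ for $j\ge5$. Therefore $u_q(E|_M)=0$ for all $q$. On the other hand, $U_3(E|_M)\neq0$, because $\G(TM)\to\G(TY)$ is a Morita map.

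\subsection{A pull-back morphism detected only by an integrated class}

The zero section $\phi:M\to V|_M$ is the inclusion of an orbit of $B_M$. It is admissible in the sense of \cite{KLW}, but it is not transverse, and $\phi^{!!}B_M=TM$. Let $\Phi:TM\to B_M$ be the pull-back morphism. The complex $\ad TM$ is acyclic, and $\Phi^!\ad B_M$ is equivalent to $E|_M$. Hence
$$u_q(\Phi)=0\ \text{ for all } q,\qquad U_3(\Phi)=-U_3(E|_M)\ne0.$$
The conclusion of Theorem \ref{main} is thus strictly stronger than \eqref{known}. It can fail without transversality, even when \eqref{known} holds.

\subsection{Morita equivalent foliations}

The groupoid $\G(B_M)$ is the restriction of $\G(B_Y)$ to the open set $V|_M$, which meets every orbit. The arrows of $\G(B_Y)$ with source in $V|_M$ define a Morita equivalence between $B_M$ and $B_Y$. The fibers of its two submersions are the universal covers of $Y$ and of $M$, so they are $1$-connected.

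We have $u_3(B_M)=0$, since this class is pulled back from $u_3(E|_M)$. However, $u_3(B_Y)\neq0$, since its restriction to the zero section is $u_3(E)$. The vanishing of $u_3$ is therefore not a Morita invariant, whereas that of $U_3$ is one by Theorem \ref{generalized}(iii).

\subsection{The hypothesis on the fibers}

The modular class of a generalized morphism can be defined as soon as the fibers are connected and have no real $1$-cohomology. This is not so for the higher classes. The projection of $Y$ to a point and the zero section $\Psi:TY\to B_Y$ define a generalized morphism from the zero Lie algebroid over a point to $B_Y$. Its fiber $Y$ is connected, and $H^1(Y;\R)=0$ because $\Gamma$ has Kazhdan's property (T). Yet $u_3(\Psi)=-u_3(E)$ is not zero, so it does not come from the point. In Theorem \ref{generalized}, $1$-connectedness cannot be replaced by homological $1$-connectedness.

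\begin{thebibliography}{99}

\bibitem{AC1} C. Arias Abad and M. Crainic, Representations up to homotopy of Lie algebroids, {\it J. Reine Angew. Math.} 663 (2012), 91--126.

\bibitem{AC2} C. Arias Abad and M. Crainic, Representations up to homotopy and Bott's spectral sequence for Lie groupoids, {\it Adv. Math.} 248 (2013), 416--452.

\bibitem{Bo} A. Borel, Stable real cohomology of arithmetic groups, {\it Ann. Sci. \'Ecole Norm. Sup.} 7 (1974), 235--272.

\bibitem{C} M. Crainic, Differentiable and algebroid cohomology, van Est isomorphisms, and characteristic classes, {\it Comment. Math. Helv.} 78 (2003), 681--721.

\bibitem{CF1} M. Crainic and R. L. Fernandes, Integrability of Lie brackets, {\it Ann. of Math.} 157 (2003), 575--620.

\bibitem{CF2} M. Crainic and R. L. Fernandes, Secondary characteristic classes of Lie algebroids, in {\it Quantum Field Theory and Noncommutative Geometry}, Lecture Notes in Phys. 662, Springer, 2005, 157--176.

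\bibitem{HO} M. del Hoyo and C. Ortiz, Morita equivalences of vector bundles, {\it Int. Math. Res. Not.} (2020), 4395--4432.

\bibitem{Du} J. L. Dupont, Simplicial de Rham cohomology and characteristic classes of flat bundles, {\it Topology} 15 (1976), 233--245.

\bibitem{ELW} S. Evens, J.-H. Lu and A. Weinstein, Transverse measures, the modular class and a cohomology pairing for Lie algebroids, {\it Quart. J. Math. Oxford} 50 (1999), 417--436.

\bibitem{F} R. L. Fernandes, Lie algebroids, holonomy and characteristic classes, {\it Adv. Math.} 170 (2002), 119--179.

\bibitem{Fr} P. Frejlich, Morita invariance of intrinsic characteristic classes of Lie algebroids, {\it SIGMA} 14 (2018), 124.

\bibitem{Gi} V. L. Ginzburg, Grothendieck groups of Poisson vector bundles, {\it J. Symplectic Geom.} 1 (2001), 121--169.

\bibitem{J} J. F. Jardine, {\it Local Homotopy Theory}, Springer, 2015.

\bibitem{KLW} Y. Kosmann-Schwarzbach, C. Laurent-Gengoux and A. Weinstein, Modular classes of Lie algebroid morphisms, {\it Transform. Groups} 13 (2008), 727--755.

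\bibitem{LM} D. Li-Bland and E. Meinrenken, On the van Est homomorphism for Lie groupoids, {\it Enseign. Math.} 61 (2015), 93--137.

\bibitem{Me} R. A. Mehta, Modular classes of Lie groupoid representations up to homotopy, {\it SIGMA} 11 (2015), 058.

\bibitem{Mei} E. Meinrenken, A note on the cohomology of pullback Lie algebroids, {\it SIGMA} 22 (2026), 107; arXiv:2607.23859.

\bibitem{Mi} J. Milnor, Construction of universal bundles, II, {\it Ann. of Math.} 63 (1956), 430--436.

\bibitem{V} I. Vaisman, Characteristic classes of Lie algebroid morphisms, arXiv:0812.4658.

\bibitem{Vi} J. Villatoro, On the integrability of Lie algebroids by diffeological spaces, preprint, 2023.

\end{thebibliography}

\end{document}
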